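\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Cost}{\operatorname{Cost}}
\newcommand{\MSE}{\operatorname{MSE}}
\newcommand{\gB}{\gamma^{\mathrm{Bias}}}
\newcommand{\gV}{\gamma^{\mathrm{Var}}}
\newcommand{\gC}{\gamma^{\mathrm{Cost}}}
\newcommand{\est}{\widehat{\mu}}
\newcommand{\blue}{\widehat{\mu}^{\mathrm{B}}}
\newcommand{\saob}{\widehat{\mu}^{\mathrm{SAOB},\kappa}}
\newcommand{\wre}{\widehat{\mu}^{\mathrm{RE},s}}

\title{A Short Proof of the Asymptotic Cost Bounds for\\
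Multilevel Best Linear Unbiased Estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the cost bounds for sample allocation
optimal best linear unbiased estimators (SAOBs) obtained in [D.~Schaden and
E.~Ullmann, arXiv:2012.03658]. The bounds concern discretized models with a
pathwise asymptotic expansion, and they come from a comparison with estimators
based on Richardson extrapolation. Our proof reads the extrapolation recursion
in two directions. Read forwards, it is a product of linear factors that
annihilates the expansion. Read backwards, it is a convex combination, and this
bounds the weights of the comparison estimator. No relation is needed between
the extrapolation orders used for the bias and for the variance. Hence the same
argument also proves a case that Schaden and Ullmann conjectured.
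\end{abstract}

\section{Introduction}\label{sec:intro}

Many tasks in uncertainty quantification ask for the mean of an output of a
partial differential equation (PDE) with random data. The output can only be
sampled after discretization, and accurate samples are expensive. Multilevel
Monte Carlo (MLMC) \cite{Giles,Cliffe}, multifidelity Monte Carlo \cite{MFMC}
and approximate control variates \cite{ACV} lower the cost by moving most of the
sampling to cheap models. The multilevel best linear unbiased estimator (BLUE)
of Schaden and Ullmann \cite{SU20} combines given samples with the least
possible variance. If the samples are also chosen optimally for a given budget,
the result is called the SAOB.

The cost of the SAOB is bounded in \cite{SU21} by comparison with an explicit
estimator built from Richardson extrapolation (RE) \cite{Richardson}. Suppose
that the models have a pathwise expansion with rates $\gamma^2<\dots<\gamma^q$.
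The main result of \cite{SU21} states that, for $s\le t\le q$, an SAOB which may
couple $s$ models obeys the MLMC cost bound with bias rate $\gamma^t$ and
variance rate $2\gamma^s$. The best bound is the one with $s=t=q$. These are
Corollaries 3.9, 3.10, 3.12 and 3.13 there; all statement numbers refer to the
arXiv version of December 2020. The case $s>t$ is conjectured in that version.

The proof in \cite{SU21} has two technical parts. The extrapolation error is
estimated by an induction that carries a level offset and a new family of random
coefficients through every step. The weights of the estimator are then bounded
by a change of basis between the RE vectors of orders $s$ and $t$, which requires
$s\le t$. We replace the first part by evaluating a polynomial at its roots. We
replace the second by the observation that \emph{every model is a convex
combination of the extrapolated models}. This bounds the weights for all target
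vectors at once, so two orders of extrapolation never have to be compared. The
sample numbers are written down directly, and we use no result of
\cite{SU20,SU21} as an input.

Several ingredients are due to others. The estimators and the comparison
strategy are those of \cite{SU21}; see also Schaden's thesis \cite{Thesis}.
Lemma~\ref{lem:compare} is the Gauss--Markov argument, and
Theorem~\ref{thm:general} is the MLMC complexity argument of Giles \cite{Giles}
and Cliffe et al.\ \cite{Cliffe}. We include both proofs for completeness. The
polynomial form of RE is classical \cite[Chapter~1]{Sidi}. The convex identity
\eqref{eq:convex} is known for the spectral polynomials of birth-and-death
chains \cite[Section~4]{Fill}, but we have not seen it applied to multilevel
weights. RE was combined with MLMC in \cite{Giles,LP}. The weights of the
estimator in \cite{LP}, which differs from the one considered here, are bounded
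in \cite[Lemma~4.3]{GLP} by means of closed formulas. Later work on multilevel
BLUEs treats the computation of the sample allocation \cite{Croci} and dependent
model groups \cite{GACV}.

This paper contributes $(i)$ a short and complete proof of the cost bounds in
\cite{SU21} for both the RE estimators and the SAOB, $(ii)$ a bound on the RE
weights for an arbitrary target vector, and $(iii)$ as a by-product, the
conjectured case $s>t$.

Section~\ref{sec:problem} defines the estimators and gives the general cost
estimate. Section~\ref{sec:bounds} proves the main result,
Theorem~\ref{thm:main}. Section~\ref{sec:example} illustrates it with the rates
of a PDE example, and Section~\ref{sec:conclusions} concludes.

\section{Problem formulation}\label{sec:problem}

Let $Z,Z_1,Z_2,\dots$ be real random variables in $L^2$. We wish to estimate
$\E[Z]$ from samples of the models $Z_\ell$, where one sample of $Z_\ell$ costs
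$w_\ell>0$. For a finest level $L$, let $\mu\in\R^L$ be the mean and $C$ the
covariance matrix of $(Z_1,\dots,Z_L)^T$. As in \cite{SU21}, $C$ is assumed to be
positive definite whenever the BLUE or the SAOB is mentioned. For $f\in\R^L$ and
an estimator $\est$ we write
\[
Z[f]:=\sum_{\ell=1}^L f_\ell Z_\ell,\qquad
\|f\|_1:=\sum_{\ell=1}^L|f_\ell|,\qquad
\MSE(\est):=\E\bigl[(\est-\E[Z])^2\bigr].
\]
The unit vectors are $e_\ell$. The letter $c$ denotes constants that do not
depend on $k$, $\ell$, $L$ or the tolerance $\varepsilon$.

\subsection{Multilevel best linear unbiased estimator}

A \emph{model group} is a nonempty set $S\subseteq\{1,\dots,L\}$. Evaluating
$Z_S:=(Z_\ell)_{\ell\in S}$ at one input costs $W(S):=\sum_{\ell\in S}w_\ell$.
Let $R_S$ be the matrix that restricts a vector to the indices in $S$, and let
$C_S:=R_SCR_S^T$. An \emph{allocation} $m=(m_S)_S$ assigns $m_S\in\mathbb{N}_0$
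inputs $\omega_i^S$ to each group, all of them independent. Its cost is
$\sum_S m_SW(S)$. A \emph{linear unbiased estimator} of $\alpha^T\mu$, where
$\alpha\in\R^L$, has the form
\begin{equation}\label{eq:linear}
\est_\alpha=\sum_S\sum_{i=1}^{m_S}(b_i^S)^TZ_S(\omega_i^S)
\qquad\text{with}\qquad
\sum_S\sum_{i=1}^{m_S}R_S^Tb_i^S=\alpha .
\end{equation}
Its cost is that of its allocation. The BLUE $\blue_\alpha(m)$ is given by the
choice
\begin{equation}\label{eq:blue}
b_i^S=C_S^{-1}R_Su,\qquad\text{where}\quad
\Psi(m)u=\alpha,\quad \Psi(m):=\sum_S m_SR_S^TC_S^{-1}R_S .
\end{equation}
The matrix $\Psi(m)$ is positive definite on the coordinates of the sampled
models and vanishes on the others. Thus the BLUE is well defined as soon as every
model with $\alpha_\ell\neq0$ is sampled, and it satisfies the constraint in
\eqref{eq:linear}.

\subsection{Sample allocation optimal BLUE}

Fix a budget $p$ and a coupling number $\kappa\in\mathbb{N}\cup\{\infty\}$.
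Consider the finitely many allocations of cost at most $p$ for which
$\blue_\alpha(m)$ is defined and $m_S=0$ whenever $|S|>\kappa$. The SAOB
$\saob_\alpha$ is a BLUE of least variance among these. The following lemma is
the comparison principle of \cite[Theorem~3.1, Remark~3.2]{SU21}.

\begin{lemma}[Comparison]\label{lem:compare}
Let $\est_\alpha$ be a linear unbiased estimator whose groups have at most
$\kappa$ elements, and let $p\ge\Cost(\est_\alpha)$. Then
$\Cost(\saob_\alpha)\le p$ and $\MSE(\saob_\alpha)\le\MSE(\est_\alpha)$.
\end{lemma}

\begin{proof}
See Appendix~\ref{app:compare}.
\end{proof}

\subsection{Asymptotic cost of linear unbiased estimators}

For each $L$, let $S^1,\dots,S^L$ be distinct groups and let $\beta^k\in\R^L$ be
supported in $S^k$. With $m_k\ge1$ independent inputs $\omega_i^k$ for the group
$S^k$, the estimator
\begin{equation}\label{eq:estimator}
\est_{\alpha^L}:=\sum_{k=1}^L\frac1{m_k}\sum_{i=1}^{m_k}Z[\beta^k](\omega_i^k),
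\qquad \alpha^L:=\sum_{k=1}^L\beta^k,
\end{equation}
is of the form \eqref{eq:linear}.

\begin{theorem}[Cost from rates]\label{thm:general}
Let $\gB,\gC>0$, $\gV\ge0$ and $c_0\ge1$. Suppose that for all $k\le L$
\begin{align}
|(\alpha^L)^T\mu-\E[Z]|&\le c_02^{-L\gB},\tag{M1}\label{M1}\\
\Var(Z[\beta^k])&\le c_02^{-k\gV},\tag{M2}\label{M2}\\
W(S^k)&\le c_02^{k\gC}.\tag{M3}\label{M3}
\end{align}
Then for every $0<\varepsilon\le1/2$ there are $L$ and $m_1,\dots,m_L$ such that
$\MSE(\est_{\alpha^L})\le\varepsilon^2$ and
\begin{equation}\label{eq:cost}
\Cost(\est_{\alpha^L})\le c\,\varepsilon^{-\gC/\gB}+c
\begin{cases}
\varepsilon^{-2},&\gC<\gV,\\
\varepsilon^{-2}(\log\varepsilon)^2,&\gC=\gV,\\
\varepsilon^{-2-(\gC-\gV)/\gB},&\gC>\gV.
\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
Take the least $L\ge1$ with $c_02^{-L\gB}\le\varepsilon/2$, so that
$2^L\le c\,\varepsilon^{-1/\gB}$. Put
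\[
\sigma:=\sum_{k=1}^L2^{k(\gC-\gV)/2},\qquad
m_k:=\bigl\lceil 2c_0\varepsilon^{-2}\sigma\,2^{-k(\gC+\gV)/2}\bigr\rceil .
\]
The bias is at most $\varepsilon/2$. By independence the variance is at most
$\sum_kc_02^{-k\gV}/m_k\le\varepsilon^2/2$. Since $\lceil x\rceil\le1+x$, the
cost is at most $c\,2^{L\gC}+2c_0^2\varepsilon^{-2}\sigma^2$. In the three cases
of \eqref{eq:cost} we have $\sigma\le c$, $\sigma=L\le c|\log\varepsilon|$ and
$\sigma^2\le c\,2^{L(\gC-\gV)}$, respectively.
\end{proof}

\section{Upper asymptotic cost bounds}\label{sec:bounds}

By Lemma~\ref{lem:compare}, every choice of $S^k$ and $\beta^k$ satisfying
\eqref{M1}--\eqref{M3} yields the bound \eqref{eq:cost} for the SAOB with
$\kappa\ge\max_k|S^k|$. It remains to make good choices.

\subsection{Monte Carlo and multilevel Monte Carlo estimators}\label{sec:mc}

Suppose that $w_\ell\le c\,2^{\ell\gC}$, and let the target vectors $\alpha^L$
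satisfy \eqref{M1}. If $\Var(Z_\ell)\le c$ and $\|\alpha^L\|_1\le c$, take
$S^k=\{k\}$, $\beta^k=\alpha^L_ke_k$ and $\gV=0$. This gives the Monte Carlo
bound $c\,\varepsilon^{-2-\gC/\gB}$ for every $\kappa\ge1$. If $\alpha^L=e_L$ and
$\Var(Z_\ell-Z_{\ell-1})\le c\,2^{-\ell\gV}$, take $S^1=\{1\}$, $\beta^1=e_1$,
and $S^k=\{k-1,k\}$, $\beta^k=e_k-e_{k-1}$ for $k\ge2$. This is MLMC, and it
gives \eqref{eq:cost} for every $\kappa\ge2$.

\subsection{Richardson extrapolation}

We work under the hypothesis of \cite[Assumption~3.7]{SU21}.

\begin{assumption}[Pathwise expansion]\label{ass}
There are an integer $q\ge2$, rates $0=\gamma^1<\dots<\gamma^q$ and $\gC>0$, and
random variables $\xi_2,\dots,\xi_{q-1}\in L^2$ such that, with
$r_j:=2^{-\gamma^j}$,
\begin{equation}\label{eq:expansion}
\Bigl\|Z_\ell-Z-\sum_{j=2}^{q-1}\xi_jr_j^{\ell}\Bigr\|_{L^2}\le c\,r_q^{\ell}
\qquad\text{and}\qquad w_\ell\le c\,2^{\ell\gC}
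\qquad\text{for all }\ell\ge1.
\end{equation}
\end{assumption}

Requiring \eqref{eq:expansion} only for large $\ell$ is equivalent, since
finitely many levels affect only the constant.

Fix an order $2\le s\le q$. We pad vectors with zeros as needed, and we let $D$
be the shift $De_\ell=e_{\ell+1}$. The RE vectors of \cite{SU21} are
$v^{0,s}=0$, $v^{1,s}=e_1$ and, for $k\ge2$,
\begin{equation}\label{eq:recursion}
v^{k,s}=\frac{Dv^{k-1,s}-\theta_kv^{k-1,s}}{1-\theta_k},\qquad
\theta_k:=\begin{cases}r_k,&k<s,\\0,&k\ge s.\end{cases}
\end{equation}
Identify a vector $f$ with the polynomial $f(x)=\sum_\ell f_\ell x^\ell$. Then
$D$ is multiplication by $x$, so $v^{k,s}$ has degree $k$ for $k\ge1$, and
\begin{equation}\label{eq:product}
v^{k,s}(x)=x^{k-s+2}\prod_{j=2}^{s-1}\frac{x-r_j}{1-r_j}
\qquad\text{for }k\ge s-1 .
\end{equation}
From $k=s-1$ onwards these vectors are shifts of one another. In particular,
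\begin{equation}\label{eq:l1}
\|v^{k,s}\|_1\le c\qquad\text{for all }k.
\end{equation}
The roots $r_j$ in \eqref{eq:product} remove the corresponding terms of the
expansion.

\begin{lemma}[Extrapolation error]\label{lem:error}
Under Assumption~\ref{ass} we have $\|Z[v^{k,s}]-Z\|_{L^2}\le c\,2^{-k\gamma^s}$
for all $k\ge0$ and $2\le s\le q$.
\end{lemma}

\begin{proof}
See Appendix~\ref{app:error}.
\end{proof}

\subsection{Weighted Richardson extrapolation estimator}

For $k\ge1$ let
\[
d^k:=v^{k,s}-v^{k-1,s},\qquad S^k:=\{\max(k-s+1,1),\dots,k\}.
\]
Then $|S^k|\le s$. The vector $d^k$ is supported in $S^k$: for $k\ge s$ this
follows from \eqref{eq:product}, and for $k<s$ we have $S^k=\{1,\dots,k\}$. Since
$d^k$ has degree $k$, each $\alpha\in\R^L$ has unique \emph{weights} $a_k$ with
$\alpha=\sum_{k=1}^La_kd^k$. The weighted RE estimator $\wre_\alpha$ of
\cite{SU21} is \eqref{eq:estimator} with $\beta^k=a_kd^k$. For $\alpha=v^{L,s}$
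all weights equal one, and it is the plain RE estimator.

\begin{lemma}[Bounded weights]\label{lem:weights}
For every $\alpha\in\R^L$ and every $k\le L$ we have $|a_k|\le\|\alpha\|_1$.
\end{lemma}

\begin{proof}
Read backwards, \eqref{eq:recursion} is the convex combination
\begin{equation}\label{eq:convex}
Dv^{k-1,s}=\theta_kv^{k-1,s}+(1-\theta_k)v^{k,s},\qquad k\ge2.
\end{equation}
Hence $e_\ell=D^{\ell-1}v^{1,s}$ lies in the convex hull of
$v^{1,s},\dots,v^{\ell,s}$. Each $v^{j,s}=d^1+\dots+d^j$ has weights in
$\{0,1\}$, so $e_\ell$ has weights in $[0,1]$. Now multiply by $\alpha_\ell$ and
sum over $\ell$.
\end{proof}

\begin{theorem}[RE and SAOB asymptotic cost]\label{thm:main}
Let Assumption~\ref{ass} hold, and let $s,t\in\{2,\dots,q\}$ be arbitrary. For
every $0<\varepsilon\le1/2$ there are $L$ and $m_1,\dots,m_L$ such that
$\MSE(\wre_{v^{L,t}})\le\varepsilon^2$ and
\begin{equation}\label{eq:main}
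\Cost(\wre_{v^{L,t}})\le c\,\varepsilon^{-\gC/\gamma^t}+c
\begin{cases}
\varepsilon^{-2},&\gC<2\gamma^s,\\
\varepsilon^{-2}(\log\varepsilon)^2,&\gC=2\gamma^s,\\
\varepsilon^{-2-(\gC-2\gamma^s)/\gamma^t},&\gC>2\gamma^s.
\end{cases}
\end{equation}
For every $s\le\kappa\le\infty$, the SAOB $\saob_{v^{L,t}}$ with budget
$p=\Cost(\wre_{v^{L,t}})$ also has mean square error at most $\varepsilon^2$,
and its cost is at most $p$.
\end{theorem}

\begin{proof}
We apply Theorem~\ref{thm:general} with $\alpha^L=v^{L,t}$, $\beta^k=a_kd^k$,
$\gB=\gamma^t$ and $\gV=2\gamma^s$. Lemma~\ref{lem:error} for the order $t$ gives
\eqref{M1}. Lemma~\ref{lem:weights} and \eqref{eq:l1} give
$|a_k|\le\|v^{L,t}\|_1\le c$. Hence, by Lemma~\ref{lem:error} for the order $s$,
\[
\|Z[\beta^k]\|_{L^2}
\le|a_k|\bigl(\|Z[v^{k,s}]-Z\|_{L^2}+\|Z[v^{k-1,s}]-Z\|_{L^2}\bigr)
\le c\,2^{-k\gamma^s},
\]
which implies \eqref{M2}. Finally, $W(S^k)\le c\,s\,2^{k\gC}$ is \eqref{M3}. The
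claim for the SAOB follows from Lemma~\ref{lem:compare}, because $|S^k|\le s$.
\end{proof}

\begin{remark}
The corollaries in \cite{SU21} also allow Assumption~\ref{ass} to be replaced by
three rate conditions: \eqref{M1} with $\gB=\gamma^t$, \eqref{M3}, and
$\Var(Z[a_kd^k])\le c\,a_k^22^{-2k\gamma^s}$. This version is covered as well.
Indeed, \eqref{eq:l1} and Lemma~\ref{lem:weights} do not involve the models, so
$|a_k|\le c$ still holds and \eqref{M2} follows. For coupling number one, the
SAOB obeys \eqref{eq:main} with $\gamma^s$ replaced by $\gamma^1=0$. This is the
first choice in Section~\ref{sec:mc}, combined with \eqref{eq:l1}.
\end{remark}

\section{An example with the rates of a PDE in 2D space}\label{sec:example}

The elliptic problem in \cite[Section~4]{SU21} shows numerically the rates
$\gamma^2=2$ and $\gamma^3=4$. Suppose that Assumption~\ref{ass} holds with these
rates and $q=3$. We take $s=3$ and $t=2$, so the target is $v^{L,2}=e_L$ and three
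models are coupled. Here $\theta_2=1/4$, and iterating \eqref{eq:convex} gives
\[
e_L=4^{-(L-1)}v^{1,3}+\frac34\sum_{k=2}^L4^{-(L-k)}v^{k,3}.
\]
The weights are the tail sums of these coefficients, namely $a_1=1$ and
$a_k=1-4^{-(L-k+1)}$ for $2\le k\le L$.

Theorem~\ref{thm:main} bounds the cost by $c(\varepsilon^{-1}+\varepsilon^{-2})$
if $\gC=2$, and by $c(\varepsilon^{-3}+\varepsilon^{-2})$ if $\gC=6$. These are
the starred entries of \cite[Table~2]{SU21}, which rested on the conjecture for
$s>t$. For these two cost rates the total order is the same as in the MLMC bound.
For $\gC=4$, however, the theorem gives $c\,\varepsilon^{-2}$, whereas the MLMC
bound for the same target is $c\,\varepsilon^{-2}(\log\varepsilon)^2$.

\section{Conclusions}\label{sec:conclusions}

Beyond the standard Gauss--Markov and MLMC arguments, the cost bounds for the
SAOB rest on two forms of one recursion. The product \eqref{eq:product} gives the
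bias and variance rates, and the convex combination \eqref{eq:convex} bounds the
weights. The target vector enters only through its bias and its $1$-norm, which
is why the restriction $s\le t$ disappears. All our results are upper bounds. We
do not address the question, raised in \cite{SU21}, of whether the SAOB can be
asymptotically cheaper than the RE estimator.

\appendix

\section{Proof of Lemma~\ref{lem:compare}}\label{app:compare}

Let $\est_\alpha$ have allocation $m$ and coefficients $b_i^S$. By
\eqref{eq:linear}, every model with $\alpha_\ell\ne0$ is sampled, so
$\blue:=\blue_\alpha(m)$ is defined. Independence and \eqref{eq:blue} give
\[
\Cov(\blue,\est_\alpha)
=\sum_S\sum_{i=1}^{m_S}(C_S^{-1}R_Su)^TC_Sb_i^S=u^T\alpha .
\]
The same computation with $\blue$ in place of $\est_\alpha$ gives
$\Var(\blue)=u^T\alpha$. Therefore
$\Var(\est_\alpha)-\Var(\blue)=\Var(\est_\alpha-\blue)\ge0$. The allocation $m$ is
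admissible in the definition of the SAOB, so
$\Var(\saob_\alpha)\le\Var(\blue)\le\Var(\est_\alpha)$. All three estimators have
mean $\alpha^T\mu$, and the claim follows. \qed

\section{Proof of Lemma~\ref{lem:error}}\label{app:error}

The finitely many $k<s-1$ affect only the constant, so let $k\ge s-1$ and
$v:=v^{k,s}$. Since the rates increase, \eqref{eq:expansion} gives
$Z_\ell=Z+\sum_{j=2}^{s-1}\xi_jr_j^\ell+\rho_\ell$ with
$\|\rho_\ell\|_{L^2}\le c\,r_s^\ell$. By \eqref{eq:product},
\[
Z[v]=v(1)\,Z+\sum_{j=2}^{s-1}v(r_j)\,\xi_j+\sum_\ell v_\ell\rho_\ell
=Z+\sum_{\ell=k-s+2}^{k}v_\ell\rho_\ell .
\]
By \eqref{eq:l1}, the last sum has $L^2$-norm at most
$c\,\|v\|_1r_s^{k-s+2}\le c\,2^{-k\gamma^s}$. \qed

\end{document}
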